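\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\mto}{\multimap}

\begin{document}

\title[Contractibility of the efficient frontier]{Contractibility of the efficient frontier in vector optimization with any number of criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

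\begin{abstract}
The efficient frontier of continuous semistrictly quasiconcave criteria on a compact convex set is known to be connected. It is known to be contractible if there are at most three criteria, or if one of them is strongly quasiconcave. We prove that it is always contractible, and in fact an absolute retract. This follows from a duality theorem which needs no convexity. We also treat countably many criteria, sets of efficient solutions and unbounded domains.
\end{abstract}
\maketitle

\section{Introduction}
Decisions in economics and engineering are usually judged by several criteria at once. The optimal value is then replaced by the efficient, or Pareto, frontier: the set of outcomes which cannot be improved in one criterion without a loss in another. Its topology decides whether one compromise can be changed continuously into another, and whether efficient choices made for some values of a parameter can be interpolated by efficient choices. Questions of this kind go back to Koopmans \cite{K51}. Peleg \cite{P72} proved that the frontier of a closed convex set is contractible whenever it is nonempty, and the convex case has been refined in many directions (cf. e.g. \cite{L85,HHIKT20,H26}).

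Concavity, however, depends on the scales in which the criteria are measured, and it fails already for ratios of affine functions (cf. \cite{CA83}). Its ordinal counterpart is quasiconcavity. Warburton \cite{W83} showed that this alone does not even make the efficient set connected. One therefore assumes that the criteria are semistrictly quasiconcave, which means that every partial step towards a better alternative is an improvement. In much of the literature such functions are called strictly quasiconcave.

Consider $m$ continuous semistrictly quasiconcave criteria on a compact convex set. Connectedness of the frontier was proved by Schaible \cite{S83} for $m=2$, by Daniilidis, Hadjisavvas and Schaible \cite{DHS97} for $m=3$, and by Benoist \cite{B98} for all $m$. Contractibility has been obtained only in special cases. Benoist \cite{B01} proved it when one criterion is strongly quasiconcave, and Huy and Yen \cite{HY05} extended his theorem to problems with compact level sets. Benoist and Popovici studied the geometry of the outcome sets through the notions of completely shaded and simply shaded sets \cite{BP00,BP01}, and removed the extra assumption for $m=3$. As far as we know, the problem of contractibility has remained open for $m\geq 4$. One difficulty is that the frontier need not be closed. Another is that the obvious map onto it, which maximizes the criteria one after another, need not be continuous.

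Our goal is to solve this problem for every $m$. We prove that the frontier is an absolute retract, so it is contractible and locally contractible (Theorem \ref{thm:main}). The same holds for simply shaded sets with compact sections in any dimension, and for countably many criteria. Quasiconcavity is used only to ensure that local optima of subfamilies of the criteria are global.

For a general problem, the spurious local optima and the loss of compactness determine a closed set $R$, which we call the repeller. If $E$ denotes the frontier and $Z$ the set of vectors lying below some outcome, then
$$
\widetilde H_q(E\setminus R)\cong H_c^{m-2-q}(R\cap\bd Z).
$$
Contractibility is the case $R=\emptyset$. The general case also determines the homotopy types which occur in the setting of Huy and Yen when their compactness assumption is dropped. They are exactly those of the open subsets of $\RR^{m-1}$.

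Like Peleg, we push the frontier into the interior of $Z$ and bring it back by a continuous map. To construct this map we raise the criteria in turn, each by half of what is possible, and repeat forever. Iterations of this type appear in Raiffa's bargaining procedure \cite{R53} and in Dress's retraction onto the tight span \cite{D84}. The terms trapping region and repeller are borrowed from Conley's theory \cite{C78}, but no result of that theory is needed.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:trap} we introduce trapping regions and relate the repeller to local optima. The retraction onto the frontier, on which everything else rests, is built in Section \ref{sec:retr}. Section \ref{sec:main} contains the contractibility and duality theorems. In Section \ref{sec:sol} we pass from outcomes to solutions and consider unbounded domains.

\section{Preliminaries}\label{sec:prelim}
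Let $m\geq2$. We equip $\RR^m$ with the maximum norm, denote its standard basis by $e_1,\dots,e_m$, and put $\one:=e_1+\dots+e_m$. We write $a\leq b$ if $a_i\leq b_i$ for all $i$, and $a\ll b$ if $a_i<b_i$ for all $i$. For $J\subset\{1,\dots,m\}$ we put $a_J:=(a_j)_{j\in J}$. Given a point or a subset $A$ of $\RR^m$, let $A\up:=A+\RR^m_+$ and $A\dn:=A-\RR^m_+$. We call $A$ an {\em upper set} if $A=A\up$, and a {\em lower set} if $A=A\dn$. The set of maximal elements of $A$ is denoted by $\Max A$.

Let $Z$ be a lower set. Its interior
$$
\Omega:=\Int Z=\{a\mid a\ll z\text{ for some }z\in Z\}
$$
is a lower set, and $z-t\one\in\Omega$ for all $z\in\cl Z$ and $t>0$. We call $E:=\Max Z$ the {\em efficient frontier} of $Z$. Clearly $E\subset\bd Z$. If $\emptyset\neq Z\neq\RR^m$, then the function $h(a):=\sup\{t\mid a+t\one\in Z\}$ is finite and $1$-Lipschitz, and
\begin{equation}\label{eq:v}
v(a):=a+h(a)\one
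\end{equation}
is a retraction of $\RR^m$ onto $\bd Z$. It satisfies $v(a)\geq a$ for $a\in\cl Z$, and it maps the hyperplane $\sum a_i=0$ homeomorphically onto $\bd Z$.

A {\em problem} $(X,g)$ consists of a nonempty topological space $X$ and a continuous map $g=(g_1,\dots,g_m)\colon X\to\RR^m$. Its {\em level sets} are
$$
X(a):=\{x\in X\mid g(x)\geq a\},\qquad a\in\RR^m.
$$
With a problem we associate the lower set $Z:=g(X)\dn$, the frontier $E=\Max Z=\Max g(X)$, and the set of {\em efficient solutions} $S:=g^{-1}(E)$. Note that $X(y)=g^{-1}(y)$ for $y\in E$.

Let $f$ be a real function on a convex subset of a topological vector space. For $x\neq x'$ and $w$ in the open segment between them consider the inequality
$$
f(w)\geq\min\{f(x),f(x')\}.
$$
The function $f$ is {\em quasiconcave} if this inequality always holds, and {\em strongly quasiconcave} if it always holds strictly. It is {\em semistrictly quasiconcave} if the strict inequality holds whenever $f(x)\neq f(x')$.

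A continuous semistrictly quasiconcave function is quasiconcave. Indeed, suppose that $f(w)<f(x)=f(x')$, and take $w'$ between $x$ and $w$ with $f(w)<f(w')<f(x)$. Since $w$ lies between $w'$ and $x'$, we get $f(w)>f(w')$, which is absurd.

A metrizable space $Y$ is an {\em absolute neighborhood retract} (ANR) if every continuous map into $Y$ from a closed subset $A$ of a metric space $M$ extends over a neighborhood of $A$. It is an {\em absolute retract} (AR) if every such map extends over $M$. An ANR is locally contractible, and an AR is contractible. Every locally contractible subset of a Euclidean space is an ANR (cf. \cite{Hu65}). This applies to semialgebraic sets, by their local conic structure (cf. \cite[Section 9.3]{BCR98}).

By $\widetilde H_*$ we denote reduced singular homology, and by $H_c^*$ Alexander--Spanier cohomology with compact supports, both with coefficients in a fixed abelian group.

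\section{Trapping regions and the repeller}\label{sec:trap}
Let $Z\subset\RR^m$ be a nonempty lower set. We think of $a\in\RR^m$ as a level which the criteria are required to reach. The possible improvements of $a$ form the value of the multivalued map $F\colon\RR^m\mto Z$ given by
$$
F(a):=Z\cap a\up.
$$
Thus $y\in E$ if and only if $F(y)=\{y\}$.

\begin{defn}\label{def:regular}
A level $a\in\RR^m$ is {\em regular} if
\begin{itemize}
\item[(a)] $F(a)$ is compact,
\item[(b)] whenever $a\in\Omega$, $a+te_i\in Z$ and $0\leq s<t$, we have $a+se_i\in\Omega$.
\end{itemize}
Otherwise $a$ is {\em singular}. A {\em trapping region} is an open upper set consisting of regular levels. The {\em repeller} of $Z$ is the set $R:=\cl(\Sigma\dn)$, where $\Sigma$ is the set of singular levels.
\end{defn}

The repeller is a closed lower set, and an open upper set which misses $\Sigma$ also misses $R$. Hence $\RR^m\setminus R$ is the largest trapping region.

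\begin{defn}
Let $(X,g)$ be a problem and let $J$ be a nonempty set of indices. A point $x\in X$ is a {\em spurious optimum} for $J$ if the inequality $g(x')_J\gg g(x)_J$ has a solution $x'\in X$, but has none in some neighborhood of $x$.
\end{defn}

For $J=\{j\}$ this is a local maximum of $g_j$ which is not global.

\begin{lem}\label{lem:spurious}
Let $(X,g)$ be a problem and let $a$ be a singular level such that $X(a)$ is compact. Then there are a nonempty proper subset $J$ of $\{1,\dots,m\}$ and a spurious optimum $x\in X(a)$ for $J$ with $g(x)_J=a_J$.
\end{lem}
\begin{proof}
The set $F(a)=g(X(a))\dn\cap a\up$ is compact, so condition (b) fails. Thus $a\in\Omega$, and there are $i$, $x\in X$ and $0\leq s<t$ such that $g(x)\geq a+te_i$, while $b:=a+se_i\notin\Omega$. Put $J:=\{j\mid g_j(x)=a_j\}$. Then $i\notin J$, and
$$
V:=\{x'\in X\mid g_j(x')>b_j\text{ for all }j\notin J\}
$$
is a neighborhood of $x$. Since $b\notin\Omega$, the set $J$ is nonempty and no $x'\in V$ satisfies $g(x')_J\gg b_J=a_J$. Since $a\in\Omega$, some $x'\in X$ does satisfy this inequality.
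\end{proof}

\begin{lem}\label{lem:quasi}
Let $(X,g)$ be a problem with $X$ convex and all $g_i$ semistrictly quasiconcave. Then there are no spurious optima. Consequently, every level $a$ with $X(a)$ compact is regular.
\end{lem}
\begin{proof}
If $g(x')_J\gg g(x)_J$, then $g(w)_J\gg g(x)_J$ for all $w$ in the open segment between $x$ and $x'$. This segment meets every neighborhood of $x$.
\end{proof}

A closed lower set $Z\neq\RR^m$ is {\em simply shaded} (cf. \cite{BP01}) if, for all $b,z\in\bd Z$ with $b\leq z$, the ray $b+\RR_+(b-z)$ lies in $\bd Z$.

\begin{lem}\label{lem:shaded}
If $Z$ is simply shaded, then every level $a$ with $F(a)$ compact is regular.
\end{lem}
\begin{proof}
If (b) fails, then $b:=a+se_i$ and $z:=a+te_i$ belong to $Z\setminus\Omega=\bd Z$. The ray $b+\RR_+(b-z)$ contains the interior point $a$, which is impossible.
\end{proof}

\begin{ex}\label{ex:gap}
Let $X=[0,3]$ and $g_1(x)=x$. Let $g_2$ be the piecewise affine function with values $2,1,1,0$ at $0,1,2,3$. Both criteria are quasiconcave, and
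$$
E=\{(x,2-x)\mid 0\leq x<1\}\cup\{(x,3-x)\mid 2\leq x\leq3\}.
$$
The criterion $g_1$ has no spurious optimum, and those of $g_2$ fill the interval $(1,2]$. The singular levels are the points $(u,1)$ with $u<1$. Hence $R=(1,1)\dn$. This set misses $E$ and meets $\bd Z$ only at $(1,1)$.
\end{ex}

\begin{ex}\label{ex:hole}
Let $\Delta=\conv\{e_1,e_2,e_3\}\subset\RR^3$, $c=\frac14\one$ and $Z=\Delta\dn\setminus\{z\mid z\gg c\}$. The frontier $E=\Delta\cap Z$ is a triangle with a triangular hole, and $\Omega=\Int\Delta\dn\setminus c\up$. By Lemma \ref{lem:quasi} all levels are regular for $\Delta\dn$, so (b) can fail for $Z$ only through $a+se_i\in c\up$. It follows that $a$ is singular exactly when, after a permutation of the coordinates,
$$
a_1<\tfrac14=a_2\leq a_3<\tfrac12.
$$
Thus $R=\bigcup_k(c+\frac14e_k)\dn$, and $R\cap\bd Z$ is the tripod formed by the segments from $c$ to the points $c+\frac14e_k$. These three points, the corners of the hole, form the set $E\cap R$.
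\end{ex}

\section{Retraction onto the frontier}\label{sec:retr}
In this section $Z\subset\RR^m$ is a nonempty lower set and $W$ is a trapping region. We put
$$
\Omega_W:=\Omega\cap W,\qquad E_W:=E\cap W.
$$
For $a\in\Omega_W$ we define the {\em slack} $d(a)\in\RR^m_+$ by
$$
d_i(a):=\max\{t\geq 0\mid a+te_i\in Z\}=\max\{z_i-a_i\mid z\in F(a)\}.
$$
The maxima exist because $F(a)$ is compact, and they agree because $Z$ is a lower set. The second formula gives
\begin{equation}\label{eq:box}
a\leq z\leq a+d(a)\quad\text{for }z\in F(a),
\end{equation}
and
\begin{equation}\label{eq:mono}
d(b)\leq d(a)\quad\text{for }a,b\in\Omega_W\text{ with }a\leq b.
\end{equation}

\begin{lem}\label{lem:slack}
The map $d$ is continuous on $\Omega_W$.
\end{lem}
\begin{proof}
Let $a^k\to a$ in $\Omega_W$. If $0\leq s<d_i(a)$, then $a+se_i\in\Omega$ by (b). Hence $a^k+se_i\in Z$ for large $k$, and so $\liminf d_i(a^k)\geq d_i(a)$.

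Choose $\varepsilon>0$ with $a-\varepsilon\one\in W$. For large $k$ the points $a^k+d_i(a^k)e_i$ lie in the compact set $F(a-\varepsilon\one)\subset Z$. Therefore the sequence $d_i(a^k)$ is bounded, and each of its cluster points $t$ satisfies $a+te_i\in Z$. Thus $\limsup d_i(a^k)\leq d_i(a)$.
\end{proof}

The full step from $a$ to $a+d_i(a)e_i$ ends on $\bd Z$, where the slack need not be continuous. We therefore take half steps,
$$
T_i(a):=a+\tfrac12d_i(a)e_i.
$$
We have $T_i(a)\in\Omega$ by (b), and $T_i(a)\in W$ because $W$ is an upper set. Thus $T_i$ is a continuous map of $\Omega_W$ into itself, and
\begin{equation}\label{eq:half}
T_i(a)\geq a,\qquad d_i(T_i(a))=\tfrac12d_i(a).
\end{equation}

\begin{prop}\label{prop:retraction}
There is a continuous retraction $r\colon\Omega_W\cup E_W\to E_W$ such that $r(a)\geq a$ for all $a$.
\end{prop}
\begin{proof}
Put $T:=T_m\circ\dots\circ T_1$ and let $a\in\Omega_W$. By \eqref{eq:mono} and \eqref{eq:half} we have $d(T(a))\leq\frac12d(a)$. Together with \eqref{eq:box} this yields
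\begin{equation}\label{eq:rate}
\|z-T^k(a)\|\leq2^{-k}\|d(a)\|\quad\text{for }z\in F(T^k(a)).
\end{equation}
This estimate applies to $z=T^l(a)$ for every $l\geq k$. Hence the iterates $T^k$ converge locally uniformly on $\Omega_W$ to a continuous map $r$.

The sequence $T^k(a)$ is increasing and stays in the compact set $F(a)$. Thus $r(a)\in F(a)\subset W$. Every $z\in F(r(a))$ belongs to all the sets $F(T^k(a))$, so $z=r(a)$ by \eqref{eq:rate}. This shows that $r(a)\in E_W$.

The sets $\Omega_W$ and $E_W$ are disjoint, and we put $r(y):=y$ for $y\in E_W$. Since $\Omega_W$ is open, it remains to prove continuity at a point $y\in E_W$. Let $a^k\to y$ in $\Omega_W\cup E_W$, and choose $\varepsilon>0$ with $y-\varepsilon\one\in W$. For large $k$ the points $r(a^k)\geq a^k$ lie in the compact set $F(y-\varepsilon\one)$. Each of their cluster points belongs to $F(y)=\{y\}$. Hence $r(a^k)\to y$.
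\end{proof}

\begin{thm}\label{thm:structure}
For every trapping region $W$ the following hold:
\begin{itemize}
\item[(i)] $E_W$ is an ANR,
\item[(ii)] if $W=\RR^m$, then $E$ is an AR,
\item[(iii)] the inclusion $E_W\to W\cap\bd Z$ is a homotopy equivalence.
\end{itemize}
In particular, $E_W$ has the homotopy type of an open subset of $\RR^{m-1}$.
\end{thm}
\begin{proof}
We may assume that $W\neq\emptyset$. Then $Z\neq\RR^m$ by (a).

Let $A$ be a nonempty closed subset of a metric space $M$, and let $\varphi\colon A\to E_W$ be continuous. By Tietze's theorem $\varphi$ has a continuous extension $\psi\colon M\to\RR^m$. Define
$$
\alpha(u):=\psi(u)-\bigl(\dist(\psi(u),Z)+\dist(u,A)\bigr)\one.
$$
The map $\alpha$ is continuous and agrees with $\varphi$ on $A$. If $u\notin A$, then some $z\in Z$ satisfies
$$
\|\psi(u)-z\|<\dist(\psi(u),Z)+\dist(u,A).
$$
Hence $\alpha(u)\ll z$ and $\alpha(u)\in\Omega$. Consequently, $\alpha$ maps the open neighborhood $\alpha^{-1}(W)$ of $A$ into $\Omega_W\cup E_W$, and $r\circ\alpha$ extends $\varphi$ over this neighborhood. This proves (i). If $W=\RR^m$, then the neighborhood is all of $M$, and $E\supset r(\Omega)$ is nonempty. This proves (ii).

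For (iii) put $B:=W\cap\bd Z$. Given $b\in B$, let
$$
\varepsilon(b):=\tfrac12\min\{1,\dist(b,\RR^m\setminus W)\},\qquad b_t:=b-t\varepsilon(b)\one,
$$
where the distance to the empty set is $+\infty$. Then $b_t\in\Omega_W$ for $0<t\leq1$. Define $\rho\colon B\to E_W$ by $\rho(b):=r(b_1)$. By Proposition \ref{prop:retraction}, the map $(y,t)\mapsto r(y_t)$ is a homotopy in $E_W$ from the identity to $\rho|_{E_W}$.

Next, join $b\in B$ to $b_1$, and $b_1$ to $r(b_1)$, by segments. Both segments lie in $W\cap\cl Z$; for the second one this follows from $b_1\leq r(b_1)$. They depend continuously on $b$. The map $v$ of \eqref{eq:v} retracts $W\cap\cl Z$ onto $B$. Applying it to these paths we obtain a homotopy in $B$ from the identity to $\rho$. This proves (iii).

The last assertion follows because $B$ is open in $\bd Z$, which is homeomorphic to $\RR^{m-1}$.
\end{proof}

\section{Contractibility and duality}\label{sec:main}
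We can now settle the problem described in the introduction.

\begin{thm}\label{thm:main}
For any $m$, the efficient frontier is an absolute retract, and hence is contractible and locally contractible, in each of the following cases:
\begin{itemize}
\item[(i)] $(X,g)$ is a problem with compact level sets, $X$ is convex, and all $g_i$ are semistrictly quasiconcave;
\item[(ii)] $(X,g)$ is a problem with compact level sets, and no proper subfamily of the criteria has a spurious optimum;
\item[(iii)] $Z\subset\RR^m$ is a nonempty simply shaded set, and all sets $Z\cap a\up$ are compact.
\end{itemize}
In (i) and (ii) the level sets are automatically compact if $X$ is compact.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:quasi}, \ref{lem:spurious} and \ref{lem:shaded}, respectively, $\RR^m$ is a trapping region. Apply Theorem \ref{thm:structure}(ii).
\end{proof}

\begin{thm}\label{thm:duality}
Let $Z\subset\RR^m$ be any lower set with $E\setminus R\neq\emptyset$. Then $E\setminus R$ is an ANR, and
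$$
\widetilde H_q(E\setminus R)\cong H_c^{m-2-q}(R\cap\bd Z)\quad\text{for all }q.
$$
\end{thm}
\begin{proof}
By Theorem \ref{thm:structure} with $W=\RR^m\setminus R$, the set $E\setminus R$ is an ANR homotopy equivalent to $\bd Z\setminus R$. The one-point compactification of $\bd Z$ is an $(m-1)$-sphere. In this sphere $\bd Z\setminus R$ is the complement of the compact set $K:=(R\cap\bd Z)\cup\{\infty\}$. Alexander duality (cf. \cite[Chapter 6]{Sp66}) identifies its $q$-th reduced homology with the reduced cohomology of $K$ in degree $m-2-q$. The latter is $H_c^{m-2-q}(K\setminus\{\infty\})$.
\end{proof}

\begin{ex}
In Example \ref{ex:gap} the set $R\cap\bd Z$ is a point and $m=2$. Theorem \ref{thm:duality} gives one class in $\widetilde H_0(E)$, which is the gap in the frontier. In particular, semistrict quasiconcavity in Theorem \ref{thm:main}(i) cannot be weakened to quasiconcavity, even for a single criterion. In Example \ref{ex:hole} the set $R\cap\bd Z$ is a tripod and $m=3$. We obtain one class in $\widetilde H_1(E\setminus R)$, which is the hole.
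\end{ex}

The construction does not depend on the number of criteria, and it survives when there are infinitely many. We give $\RR^\NN$ the product topology and the coordinatewise order.

\begin{thm}\label{thm:countable}
Let $X$ be a nonempty compact space and let $g\colon X\to\RR^\NN$ be continuous. If no finite subfamily of the criteria has a spurious optimum, then $E:=\Max g(X)$ is an AR.
\end{thm}
\begin{proof}
After increasing affine changes of the coordinates we have $Y:=g(X)\subset(0,1)^\NN$. For $l\geq2$ let $\Omega_l$ be the set of all $a\in[0,1]^\NN$ such that $a_i=0$ for $i>l$, and some $y\in Y$ satisfies $y_i>a_i$ for all $i$. The last condition concerns only the first $l$ coordinates. Thus $\Omega_l$ is a copy of $\Omega\cap\RR^l_+$ for the problem with criteria $g_1,\dots,g_l$, all of whose levels are regular by Lemma \ref{lem:spurious}. The slack
$$
d_i(a)=\max\{y_i-a_i\mid y\in Y,\ y\geq a\}\leq1
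$$
does not depend on the choice of $l\geq i$ with $a\in\Omega_l$. Hence $T_i$ is well defined on $\bigcup_l\Omega_l$, and it maps $\Omega_l$ continuously into $\Omega_{\max\{i,l\}}$.

Put $a^0:=a$ and $a^k:=(T_k\circ\dots\circ T_1)(a^{k-1})$. By \eqref{eq:mono} and \eqref{eq:half} we have $d_i(a^k)\leq2^{i-k-1}$ for $k\geq i$. Therefore every coordinate of $a^k$ converges uniformly in $a$, and the limit $r(a)\geq a$ is continuous on each $\Omega_l$. The compact sets $\{y\in Y\mid y\geq a^k\}$ are nonempty and decreasing. By the same estimate their intersection is $\{r(a)\}$. Hence $r(a)\in E$.

Let $A$ be a nonempty closed subset of a metric space $M$, let $\varphi\colon A\to E$ be continuous, and let $\psi\colon M\to[0,1]^\NN$ be a continuous extension of $\varphi$. Using the metric $\sup_i2^{-i}|y_i-z_i|$ on $[0,1]^\NN$, put
$$
s(u):=\dist(\psi(u),Y)+\dist(u,A),\qquad \alpha_i(u):=\max\{0,\psi_i(u)-2^is(u)\}.
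$$
Let $u\notin A$. A point $y\in Y$ nearest to $\psi(u)$ satisfies $y_i>\alpha_i(u)$ for all $i$. Moreover, $s$ is bounded away from zero near $u$. So $\alpha$ maps a neighborhood of $u$ into some $\Omega_l$, and $r\circ\alpha$ is continuous on $M\setminus A$.

If $u^k\notin A$ and $u^k\to u\in A$, then $\alpha(u^k)\to\varphi(u)$. Every cluster point of $r(\alpha(u^k))$ in the compact set $Y$ is therefore at least $\varphi(u)$, and so equals $\varphi(u)$. Thus $\varphi$ and $r\circ\alpha$ together form a continuous map $M\to E$.
\end{proof}

This covers ordering cones which are not polyhedral.

\begin{cor}
Let a separable normed space $L$ be ordered by a pointed cone $\{w\mid\lambda(w)\geq0\text{ for }\lambda\in\Lambda\}$, where $\Lambda\subset L^*$. Let $X$ be nonempty, compact and convex, and let $g\colon X\to L$ be continuous. If $\lambda\circ g$ is semistrictly quasiconcave for every $\lambda\in\Lambda$, then the set of maximal elements of $g(X)$ is an AR.
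\end{cor}
\begin{proof}
By the Lindel\"of property, a sequence $\lambda_1,\lambda_2,\dots$ in $\Lambda$ defines the same cone. Since the cone is pointed, the map $(\lambda_i)\colon L\to\RR^\NN$ is injective. On the compact set $g(X)$ it is both a topological embedding and an order embedding. Apply Lemma \ref{lem:quasi} and Theorem \ref{thm:countable}.
\end{proof}

\section{Efficient solutions and unbounded domains}\label{sec:sol}
In this section $X$ is a nonempty closed convex subset of $\RR^n$, and $g_1,\dots,g_m$ are continuous and semistrictly quasiconcave. The fibers $g^{-1}(y)=X(y)$ over points $y\in E$ are then convex. Nevertheless, Theorem \ref{thm:main} does not carry over literally from $E$ to $S$.

\begin{ex}\label{ex:sine}
Let $K$ be the closure of the curve $\{(t,-t^2,\sin\frac1t)\mid0<t\leq1\}$, let $X=\conv K$, and let $g(x)=(x_1,x_2)$. Then $E$ is the arc $\{(t,-t^2)\mid0\leq t\leq1\}$. Its points are extreme in $g(X)$, and the fibers of $K$ over them are convex. Hence $S=K$, which is not path connected.
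\end{ex}

We shall see that such local pathology is the only obstruction. We need a version of Cellina's approximation lemma (cf. \cite{Ce69}).

\begin{lem}\label{lem:approx}
Let $Y$ be a subset of a metric space $M$, let $O$ be an open subset of a normed space, and let $G\colon Y\mto O$ be upper semicontinuous with nonempty compact convex values. Then there are an open set $V\supset Y$ in $M$ and a continuous map $\sigma\colon V\to O$ such that the segment $[x,\sigma(y)]$ lies in $O$ for all $y\in Y$ and $x\in G(y)$.
\end{lem}
\begin{proof}
For $y\in Y$ choose a point $x_y\in G(y)$ and an open convex set $O_y$ with $G(y)\subset O_y\subset O$. Choose $\eta_y>0$ so that $G(z)\subset O_y$ for all $z\in Y$ with $\dist(z,y)<2\eta_y$. Let $V$ be the union of the open balls $B(y,\eta_y)$ in $M$, and let $\{p_y\}$ be a locally finite partition of unity on $V$ subordinate to them. Put $\sigma(z):=\sum_yp_y(z)x_y$.

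Fix $z\in V$. Among the finitely many $y$ with $p_y(z)>0$, let $w$ have the largest $\eta_y$. Then $z$ and all these $y$ lie in $B(w,2\eta_w)$. Hence $\sigma(z)\in O_w$, and if $z\in Y$, then also $G(z)\subset O_w$.
\end{proof}

\begin{thm}\label{thm:solutions}
Assume that all level sets are compact. Then
\begin{itemize}
\item[(i)] any two points of $S$ lie in a compact connected subset of $S$,
\item[(ii)] $S$ is contractible in each of its open neighborhoods in $\RR^n$, and has the Alexander--Spanier cohomology of a point,
\item[(iii)] if $S$ is locally contractible, then it is contractible.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, the images of two points of $S$ lie on a path $\Gamma\subset E$. The set $g^{-1}(\Gamma)\subset S$ is closed in a level set, hence compact. It is mapped onto $\Gamma$ with connected fibers, so it is connected. This proves (i).

Let $O\supset S$ be open in $\RR^n$, and put $G(y):=g^{-1}(y)$ for $y\in E$. The map $G$ has a closed graph, and near $y$ its values lie in the compact set $X(y-\one)$. Thus it is upper semicontinuous. By Lemma \ref{lem:approx}, the inclusion $S\to O$ is homotopic along segments to $\sigma\circ g$. This map factors through the contractible space $E$, so it is null-homotopic. The cohomology of a subset of a metric space is the direct limit of the cohomology of its open neighborhoods (cf. \cite{Sp78}), and (ii) follows.

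If $S$ is locally contractible, then it is an ANR. Take a closed embedding $\kappa$ of $S$ into a normed space (cf. \cite{AE56}), an open set $O'\supset\kappa(S)$, and a continuous map $q\colon O'\to S$ with $q\circ\kappa=\mathrm{id}_S$. Lemma \ref{lem:approx}, applied to $x\mapsto\{\kappa(x)\}$, gives an open set $V\supset S$ in $\RR^n$ and a map $\sigma'\colon V\to O'$ such that $\sigma'|_S$ is homotopic to $\kappa$ in $O'$. Hence $\mathrm{id}_S$ is homotopic to the composition of the inclusion $S\to V$ with $q\circ\sigma'$. By (ii) it is null-homotopic.
\end{proof}

\begin{cor}
If $X$ is compact, and $X$ and $g$ are semialgebraic, then $S$ is contractible. In particular, the efficient solutions of any number of linear fractional criteria with positive denominators on a polytope form a contractible set.
\end{cor}
\begin{proof}
By the Tarski--Seidenberg theorem $S$ is semialgebraic, hence locally contractible. A linear fractional function is constant or strictly monotone on each segment, so it is semistrictly quasiconcave.
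\end{proof}

We now drop the compactness of the level sets.

\begin{thm}\label{thm:unbounded}
Let $E_b$ be the set of those $y\in E$ for which $g^{-1}(y)$ is bounded.
\begin{itemize}
\item[(i)] The set $E_b$ is open in $E$. It is an ANR with the homotopy type of an open subset of $\RR^{m-1}$.
\item[(ii)] If some $g_i$ is strongly quasiconcave, then $E_b=E$ and $g\colon S\to E$ is a homeomorphism.
\item[(iii)] Every open subset of $\RR^{m-1}$ is homeomorphic to the sets $S$ and $E$ of a problem with $m$ smooth strongly quasiconcave criteria on a closed convex polyhedron in $\RR^m$.
\end{itemize}
\end{thm}
\begin{proof}
The set
$$
W:=\{a\mid X(a-\varepsilon\one)\text{ is bounded for some }\varepsilon>0\}
$$
is an open upper set. By Lemma \ref{lem:quasi} it is a trapping region. Clearly $E_W\subset E_b$. Conversely, let $y\in E_b$, and take a sphere enclosing the nonempty compact set $X(y)$. If all the convex sets $X(y-\varepsilon\one)$ were unbounded, they would all meet this sphere. By compactness, so would their intersection $X(y)$. Hence $E_b=E_W$, and (i) follows from Theorem \ref{thm:structure}.

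A strongly quasiconcave function cannot be constant on a segment. In case (ii) the convex fibers over $E$ are therefore single points, and $E=E_b=E_W$. The inverse of $g|_S$ has a closed graph, and near $y\in E$ it takes values in a compact set $X(y-\varepsilon\one)$. Thus it is continuous.

For (iii) we may assume that the given open set $U$ lies in a simplex $\Delta\subset\RR^{m-1}$ with vertices $p_1,\dots,p_m$. Let $|\cdot|$ be the Euclidean norm. Choose a smooth function $\psi\colon\RR^{m-1}\to[0,1]$ with $\{\psi>0\}=U$. Multiplying it by a small constant, we obtain $|D^2\psi(\xi,\xi)|\leq\frac12|\xi|^2$. On $\Delta\times(0,1]$ define
$$
f_i(u,s):=-|u-p_i|^2-(s-\psi(u))^2.
$$
The second derivative of $-f_i$ in a direction $(\xi,\tau)\neq0$ equals
$$
2|\xi|^2+2(\tau-D\psi\,\xi)^2-2(s-\psi)D^2\psi(\xi,\xi)\geq|\xi|^2+2(\tau-D\psi\,\xi)^2>0.
$$
So each $f_i$ is strictly concave.

If $s\neq\psi(u)$, then moving $s$ slightly towards $\psi(u)$ improves all the criteria. If $s=\psi(u)$, write $u$ as a convex combination $\sum\lambda_ip_i$. Then $(u,s)$ is the only maximizer of $\sum\lambda_if_i$, so it is efficient. Thus the efficient solutions form the graph of $\psi$ over $U$.

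The projective map $P(u,s):=(u/s,1/s)$ takes $\Delta\times(0,1]$ homeomorphically onto the closed convex polyhedron $\{(w,t)\mid t\geq1,\ w\in t\Delta\}$, and it takes segments onto segments. The criteria $g_i:=f_i\circ P^{-1}$ are therefore smooth and strongly quasiconcave. Their set $S$ is homeomorphic to $U$, and by (ii) so is $E$.
\end{proof}

Finally, nontrivial homology of $S$ or $E$ can occur only if every component of $S$ is unbounded. Hoa, Huy, Phuong and Yen \cite{HHPY07} proved that all components of a disconnected set $S$ are unbounded, provided that $S$ is closed and has finitely many components. For weakly efficient solutions see also \cite{HKKS24}. Neither of the two assumptions is needed.

\begin{cor}
If $S$ has a bounded component, then $S$ is connected, $E$ is an AR, and all assertions of Theorem \ref{thm:solutions} hold.
\end{cor}
\begin{proof}
Let $C$ be a bounded component of $S$. Take closed balls $B_0$ and $B$ with $C\subset\Int B_0$ and $B_0\subset\Int B$. Let $S'$ be the set of efficient solutions of $(X\cap B,g)$. Obviously $S\cap B\subset S'$. If $g(x')\geq g(x)$ and $g(x')\neq g(x)$, then the same holds with $x'$ replaced by any point of the open segment between $x$ and $x'$. Hence $S'\cap\Int B\subset S$.

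Fix $x\in C$ and let $x'\in S'$. By Theorem \ref{thm:solutions}(i), both points lie in a continuum $K\subset S'$. Suppose that $K\not\subset B_0$. By the boundary bumping theorem (cf. \cite[Chapter V]{N92}), the component of $x$ in $K\cap B_0$ meets $\bd B_0$. This component is a connected subset of $S$, so it lies in $C\subset\Int B_0$, which is impossible. Thus $K\subset S'\cap B_0\subset S$, and therefore $x'\in C$.

We have shown that $S\cap B\subset S'=C$. Since $B$ may be arbitrarily large, $S=C=S'$. So $S$ and $E$ coincide with the corresponding sets of the compact problem $(X\cap B,g)$, to which Theorems \ref{thm:main} and \ref{thm:solutions} apply.
\end{proof}

\end{document}
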